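\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\begin{document}
\title{A non-associative Montgomery-Zippin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moufang loops, locally compact loops, Hilbert's fifth problem, Smith theory}
\subjclass[2020]{22A30, 20N05, 22D05}

\begin{abstract}
We determine the local structure of the finite-dimensional locally compact metrizable Moufang loops: near the unit, each of them is the direct product of an analytic Moufang loop and a compact totally disconnected loop. In particular, the connected ones are projective limits of analytic loops and carry a quasi-invariant measure. Neither compactness nor local connectedness is assumed. The main tool is Smith theory, which takes the place of the Haar measure in the classical proof.
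\end{abstract}
\maketitle

\section{Introduction}

The Montgomery-Zippin theorem states that a locally compact group of finite dimension has a neighbourhood of the unit of the form
\begin{equation}\label{eq:MZ}
B\times N,
\end{equation}
where $B$ is a local Lie group and $N$ is a compact totally disconnected group. It rests on the work of Gleason \cite{Gl52} and of Montgomery and Zippin \cite{MZ52}, and it contains the solution of Hilbert's fifth problem. The monograph \cite{MZ55} gives a full account, including Yamabe's extension \cite{Ya53} to infinite dimension.

The analytic part of Lie theory has long been available for Moufang loops, such as the loop of non-zero octonions, thanks to Mal'cev \cite{Ma55} and Kuz'min \cite{Ku71}. The topological part has proved harder to carry over. The classical arguments depend on the Haar measure, and its construction uses the fact that the left translations are equicontinuous. In a loop this is not known in advance, since the left translations need not commute with the right ones.

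In this paper we establish (\ref{eq:MZ}) for an arbitrary locally compact metrizable Moufang loop $L$ of finite dimension. We show that the path component $\Lambda$ of the unit, with its natural topology, is an analytic Moufang loop, and that $L$ has arbitrarily small compact totally disconnected subloops $N$ for which the multiplication
\[
\Lambda\times N\longrightarrow L
\]
is a homomorphism and a local homeomorphism (Theorem~\ref{thm:main}). Thus an open subloop of $L$ is an extension of an analytic loop by $N$. The proof has two parts. A cohomological argument shows that the power maps of $\Lambda$ are open at the unit (Proposition~\ref{prop:roots}); this provides the missing equicontinuity and makes $\Lambda$ analytic. Then the elements of $L$ that generate small subgroups are shown to form a transversal to $\Lambda$ (Proposition~\ref{prop:split}) which contains no continuum through the unit (Proposition~\ref{prop:td}).

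The study of topological loops with weak forms of associativity, and the search for connected subgroups in them, were begun by Hofmann \cite{Ho58,Ho62}; see \cite{HS90} for a survey. Hudson \cite{Hu65} treated Hilbert's fifth problem for loops with an invariant uniformity, that is, with equicontinuity as a hypothesis. The existence of quasi-invariant measures on locally compact loops is posed as an open problem by Inou\'e \cite{In26}; we answer it for connected Moufang loops of the kind considered here. The recently announced proof of the Hilbert-Smith conjecture \cite{OA26} concerns actions on manifolds and will not be used.

Finite dimension is essential to our arguments. We do not know whether Yamabe's theorem holds for all locally compact Moufang loops.

\subsection{Notation.}
The letter $L$ always denotes a locally compact metrizable Moufang loop of finite covering dimension. Unless stated otherwise, a neighbourhood is a neighbourhood of the unit $1$. A continuum is a compact connected set, and $C(V)$ is the component of $1$ in a compact neighbourhood $V$. We write $W\Subset O$ if $\overline W$ is a compact subset of $O$. The cohomology is that of \v Cech, with coefficients in a field $F$, and $H^*_c$ indicates compact supports. A class on an open subset and its extension by zero to a bigger one are denoted by the same letter.

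\section{Fundamentals}

\subsection{Moufang loops.}
A \emph{loop} is a set with a unital product for which the translations $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijective. In a topological loop the product and both divisions are continuous. A loop is \emph{Moufang} if it satisfies $(xy)(zx)=(x(yz))x$; equivalently,
\begin{equation}\label{eq:moufang}
L_{xy}=R_xL_xL_yR_x^{-1}\quad\text{or}\quad R_{zx}=R_xL_xR_zL_x^{-1}.
\end{equation}
The algebraic facts that we need are in \cite[Chapter VII]{Br58}. By Moufang's theorem, any two elements generate a group, and so do any three elements with $(xy)z=x(yz)$. In particular, $L_x^j=L_{x^j}$, so that a closed subgroup with a dense cyclic subgroup acts freely on $L$ by left translations.

An \emph{autotopism} is a triple $(f,g,h)$ of homeomorphisms with $f(x)g(y)=h(xy)$. The autotopisms form a group, which contains $(L_a,R_a,L_aR_a)$ and $(R_a,L_a^{-1}R_a^{-1},R_a^{-1})$. If the first component $\theta$ of an autotopism fixes $1$, then
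\begin{equation}\label{eq:pseudo}
\theta(xy)c=\theta(x)(\theta(y)c),
\end{equation}
where $c:=g(1)$ is called a \emph{companion} of $\theta$. It follows that
\begin{equation}\label{eq:semi}
\theta(x^j)=\theta(x)^j\quad\text{and}\quad\theta(xyx)=\theta(x)\theta(y)\theta(x).
\end{equation}
This applies to all the compositions of translations that fix $1$.

\subsection{Cohomology and dimension.}
For a locally compact space $X$, let $\dim_FX$ be the largest $d$ such that $H^d_c(O)\ne0$ for some open $O\subseteq X$. This number is determined locally, is bounded by the covering dimension, does not increase on locally closed subsets and is additive on products \cite[II.16]{Bre97}. If $\dim_FX\le d$, the restriction of $H^d_c(X)$ to a closed subset is surjective, and $H^d_c(X)$ is spanned by the classes supported in the members of any given open cover.

\begin{lemma}\label{lem:close}
Let $X$ be a compact subset of a Euclidean space, $W\subseteq X$ open and $\alpha\in H^d_c(W)$. There is $\varepsilon>0$ with the following properties.
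\begin{enumerate}
\item[(a)] If $Y$ is compact, $f,g\colon Y\to X$ are $\varepsilon$-close and an open set $O$ contains $f^{-1}(W)\cup g^{-1}(W)$, then $f^*\alpha=g^*\alpha$ in $H^d_c(O)$. In particular, $f^*\alpha$ is constant on connected families of maps with $f^{-1}(W)\subseteq O$.
\item[(b)] If a compact group $A$ acts on a closed set $Y$, with $W\subseteq Y\subseteq X$, and its orbits have diameter at most $\varepsilon$, then $\alpha\in H^d_c(AW)$ comes from $H^d_c(AW/A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity, $\alpha\in H^d(X,X\setminus W)$ extends to a class $\tilde\alpha$ on the pair formed by the closed $\varepsilon$-neighbourhoods of $X$ and $X\setminus W$, for some $\varepsilon$. In (a), the linear homotopy between $f$ and $g$ maps $(Y,Y\setminus O)$ to this pair. In (b), use the linear homotopy between the inclusion and the map that sends each point to the barycentre of its orbit.
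\end{proof}

Every compact subset of $L$ embeds in a Euclidean space, so the lemma applies to classes on relatively compact open subsets of $L$.

\begin{definition}
Let $S\subseteq L$ be closed, with $\dim_FS\le d$, and let $O\subseteq L$ be open. A point $x\in O$ is \emph{essential for $(S,O)$ in degree $d$} if $H^d_c(W\cap S)\to H^d_c(O\cap S)$ is non-zero for every open $W$ with $x\in W\subseteq O$.
\end{definition}

The essential points lie in $S$ and form a closed subset of $O$. By the spanning property above, every open $W$ for which the map in the definition is non-zero contains an essential point. Since $L$ is homogeneous, $1$ is essential for $(L,O)$ in degree $\dim_FL$ whenever $O$ is a sufficiently small open neighbourhood.

The next statement is in the spirit of Montgomery's work \cite{Mo50} on locally homogeneous spaces.

\begin{lemma}\label{lem:rigid}
Let $S$ be compact, $x$ essential for $(S,O)$ in degree $d$, and $D$ a continuum containing $1$. If $Dx\subseteq O$ and $\dim_FD^{-1}S\le d$, then $Dx\subseteq S$.
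\end{lemma}
\begin{proof}
Suppose that $e_0x\notin S$ for some $e_0\in D$. Choose an open $W\ni x$ with $DW\subseteq O$ and $e_0W\cap S=\emptyset$. Take a class in $H^d_c(W\cap S)$ that is non-zero in $H^d_c(O\cap S)$ and extend it to $\alpha\in H^d_c(W\cap D^{-1}S)$. By Lemma~\ref{lem:close}, the pullback of $\alpha$ to $H^d_c(O\cap S)$ under $y\mapsto e^{-1}y$ does not depend on $e\in D$. However, it is non-zero for $e=1$ and zero for $e=e_0$.
\end{proof}

\subsection{Small subgroups.}
The following two lemmas are versions of Newman's theorem \cite{Ne31}, proved by the method of Smith \cite{Sm41}.

\begin{lemma}\label{lem:connected}
Some neighbourhood in $L$ contains no non-trivial compact connected abelian subgroup.
\end{lemma}
\begin{proof}
Let $F=\Q$ and $n=\dim_\Q L$. Choose open neighbourhoods $W\Subset O$ and $\alpha\in H^n_c(W)$ that is non-zero in $H^n_c(O)$. Suppose that $A$ is a sufficiently small subgroup as in the statement. Passing to a subgroup, we may assume that $\dim A=1$. Being connected, compact, abelian and metrizable, $A$ has a dense cyclic subgroup, so it acts freely on $AW\subseteq O$. By Lemma~\ref{lem:close}, $\dim_\Q(AW/A)\ge n$.

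Let $\chi\colon A\to S^1$ be a non-trivial character. Its kernel $A'$ is profinite, and $A$ has a one-parameter subgroup with $\chi(a_s)=e^{is}$. By Tietze's theorem and averaging over $A$, each orbit has an invariant open neighbourhood $O'$ with a map $f\colon O'\to S^1$ such that $f(ay)=\chi(a)f(y)$. Put $S:=f^{-1}(1)$. Then $(s,y)\mapsto a_sy$ embeds $(-1,1)\times S$ in $O'$ as an open set, so $\dim_\Q S\le n-1$. The projection $q\colon S\to S/A'=O'/A$ is proper and has totally disconnected fibres, so its higher direct images vanish. Averaging over $A'$ makes the constant sheaf $\Q$ a direct summand of $q_*\Q$. Therefore $\dim_\Q(O'/A)\le n-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $L$ is locally connected and $p$ is a prime, some neighbourhood contains no element of order $p$.
\end{lemma}
\begin{proof}
Let $F=\F_p$ and $n=\dim_FL$. Choose a relatively compact $O$ for which $1$ is essential, a connected open neighbourhood $E$ with $E^{-1}(EE)\subseteq O$, and $\alpha\in H^n_c(E)$ that is non-zero in $H^n_c(O)$. If $A$ is a sufficiently small subgroup of order $p$, then $A\subseteq E$ and $\alpha$ comes from $H^n_c(AE/A)$. This group is spanned by classes supported in evenly covered open sets, so $\alpha=\sum_{a\in A}L_a^*\gamma$ for some $\gamma\in H^n_c(AE)$. As $E$ is connected, the $p$ summands are equal in $H^n_c(O)$, and $\alpha$ vanishes there.
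\end{proof}

For a compact symmetric neighbourhood $U$ define the compact set
\[
K(U):=\{x\in L\mid x^j\in U\text{ for all }j\ge1\}.
\]

\begin{lemma}\label{lem:powers}
Assume that $U$ contains no non-trivial compact connected abelian subgroup. For every neighbourhood $W$ there is $m\geq 1$ such that $k^{mj}\in W$ for all $k\in K(U)$ and $j\in\Z$. Consequently, $(k,j)\mapsto k^j$ extends to a continuous map $K(U)\times\widehat\Z\to K(U)$.
\end{lemma}
\begin{proof}
Otherwise, there are $k_i\in K(U)$ and $j_i\in\Z$ such that a subsequence of $k_i^{i!j_i}$ tends to some $h\ne1$. We may assume that the groups $\overline{\langle k_i\rangle}$ converge, in the Hausdorff metric, to a compact abelian group $A\subseteq U$. By compactness $h$ has roots of all orders in $A$, so it lies in the identity component of $A$, which is trivial.
\end{proof}

\section{A non-associative Montgomery-Zippin theorem}

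\subsection{A non-associative Gleason-Palais lemma.}
Let $\Lambda$ be the path component of $1$ in $L$, with the topology whose base consists of the path components of the open subsets of $L$. A continuous map from a locally path connected space to $L$, with values in $\Lambda$, is also continuous as a map to $\Lambda$. Hence $\Lambda$ is a connected and locally path connected topological Moufang loop. The proof of the next result follows Gleason and Palais \cite{GP57}.

\begin{lemma}\label{lem:GP}
The loop $\Lambda$ is locally compact, second countable and finite-dimensional.
\end{lemma}
\begin{proof}
Among the images of the paths in $L$ choose one, $S$, with the largest $d=\dim_\Q S$. Take $O$ and a point $x$ essential for $(S,O)$ in degree $d$. If $D\subseteq Ox^{-1}$ is the image of a path starting at $1$, then $D^{-1}S$ is a continuous image of a square, hence of an interval, and Lemma~\ref{lem:rigid} gives $D\subseteq Sx^{-1}$. So the path component of $1$ in $Ox^{-1}$ lies in $Sx^{-1}$, which is compact in $\Lambda$.

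If $V$ is a compact symmetric neighbourhood in $\Lambda$, the orbits of the group generated by the $R_v$ with $v\in V$ are open, so
\begin{equation}\label{eq:generate}
\Lambda=V\cup VV\cup(VV)V\cup\cdots.
\end{equation}
Thus $\Lambda$ is a countable union of compact sets, each of which embeds in $L$.
\end{proof}

In particular, all the results of Section 2 apply to $\Lambda$.

\subsection{Roots.}
Square roots in locally Euclidean groups were an early step towards Hilbert's fifth problem; see \cite{Gl49}. We shall need roots of all orders, in a space not yet known to be a manifold. Let $\pi=\Z/p$ and $F=\F_p$, and denote by $H^*_{\pi,c}$ the Borel equivariant cohomology with compact supports.

\begin{lemma}\label{lem:compare}
Let $Y$ be a finite-dimensional locally compact metrizable $\pi$-space with $\dim_FY\le r$. If $\omega,\omega'\in H^r_{\pi,c}(Y)$ have the same restriction to the fixed set, then every invariant linear form $\zeta$ on $H^r_c(Y)$ takes the same value on their images.
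\end{lemma}
\begin{proof}
The Borel spectral sequence has no rows above the $r$th one. Its edge homomorphism, followed by $\zeta$, is an $H^*(B\pi)$-linear map $H^{*+r}_{\pi,c}(Y)\to H^*(B\pi)$. By the localization theorem \cite[\S4]{Qu71}, $\omega-\omega'$ is annihilated by a power of the generator of $H^2(B\pi)$, and this generator is not a zero divisor in $H^*(B\pi)$.
\end{proof}

Recall from \cite[Chapter VII]{SE62} that, for $\alpha\in H^n_c(W)$, the class $\alpha^{\times p}$ has a natural lift $P\alpha\in H^{np}_{\pi,c}(W^p)$, whose restriction to the diagonal is a combination of Steenrod operations on $\alpha$. When $\dim_FW\le n$ the operations that raise the degree vanish, so this restriction is $w\otimes\alpha$, where $w\in H^{n(p-1)}(B\pi)$ depends only on $n$ and $p$.

\begin{proposition}\label{prop:roots}
If $V$ is a neighbourhood in $\Lambda$ and $m\ge1$, then $\{v^m\mid v\in V\}$ is a neighbourhood in $\Lambda$.
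\end{proposition}
\begin{proof}
It is enough to treat a prime $m=p$ and to prove the claim for $\overline V$, where $V$ is open, relatively compact and small. Let $n=\dim_F\Lambda$. We may assume that $1$ is essential for $(\Lambda,V)$ and, by Lemma~\ref{lem:torsion}, that $\overline V$ has no elements of order $p$. In this proof $V^p$ is the Cartesian power, on which $\pi$ acts by cyclic shifts.

Fix a non-zero $\alpha\in H^n_c(V)$, and take $\varepsilon$ and $\tilde\alpha$ as in the proof of Lemma~\ref{lem:close}, with $X=\overline V$. Let $\Delta_\varepsilon\subseteq\overline V{}^p$ be the set of tuples of diameter at most $\varepsilon$. The barycentre map on $\Delta_\varepsilon$ is $\pi$-invariant, and the pullback of $\tilde\alpha$ by it is a class
\[
\beta\in H^n_\pi(\Delta_\varepsilon,\Delta_\varepsilon\setminus V^p)
\]
that restricts to $1\otimes\alpha$ on the diagonal $\Delta$.

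For $a\in\Lambda$ define $\Phi_a\colon\overline V\times\overline V{}^p\to\Lambda^p$ by
\[
\Phi_a(v,x):=(y_1,\dots,y_{p-1},a^{-1}y_p),\qquad y_i:=(vx_{i-1})x_i^{-1},\quad x_0:=x_p.
\]
The map $\Phi_1$ is equivariant. Since $L_v^p=L_{v^p}$,
\begin{equation}\label{eq:zero}
\Phi_a(v,x)=(1,\dots,1)\quad\text{implies}\quad v^p=a.
\end{equation}
In particular, $\Phi_1^{-1}(1,\dots,1)=\{1\}\times\Delta$. Put $\Omega:=V\times\Int\Delta_\varepsilon$, the interior being taken in $\overline V{}^p$. By compactness, there is a connected neighbourhood $E$ such that $\Phi_a^{-1}(W^p)\subseteq\Omega$ for all $a\in E$ and all sufficiently small neighbourhoods $W$.

Suppose that some $a\in E$ is not of the form $v^p$ with $v\in\overline V$. By (\ref{eq:zero}), we can choose an open $W\subseteq V$ as above with $\Phi_a^{-1}(W^p)=\emptyset$. Take $\alpha_1\in H^n_c(W)$ that is non-zero in $H^n_c(V)$. As $E$ is connected, $\Phi_1^*(\alpha_1^{\times p})=\Phi_a^*(\alpha_1^{\times p})=0$ in $H^{np}_c(\Omega)$. Consider the classes
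\[
\omega:=\Phi_1^*(P\alpha_1)\smile\beta\quad\text{and}\quad\omega':=\alpha_1\times P\alpha
\]
in $H^{n(p+1)}_{\pi,c}(V\times V^p)$. We have just seen that $\omega$ is zero non-equivariantly. Since $\Phi_1(v,x,\dots,x)=(v,\dots,v)$, both classes restrict to $w\otimes(\alpha_1\times\alpha)$ on the fixed set $V\times V$. Now choose linear forms $z_1$ and $z$ on $H^n_c(V)$ with $z_1(\alpha_1)=z(\alpha)=1$. The form $\zeta=z_1\otimes z^{\otimes p}$ on $H^{n(p+1)}_c(V\times V^p)$ is invariant, and it takes the value $0$ on $\omega$ and a non-zero value on $\omega'$. This contradicts Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Analyticity of the path component.}
We shall use the following form of the solution of Hilbert's fifth problem \cite[\S6.3]{MZ55}: a second countable locally compact group that acts effectively and transitively on a connected, locally connected, locally compact space of finite dimension is a Lie group.

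\begin{proposition}\label{prop:analytic}
The loop $\Lambda$ is an analytic Moufang loop.
\end{proposition}
\begin{proof}
With the compact-open topology, the autotopisms of $\Lambda$ form a second countable topological group $G$ \cite{Ar46}. Let us show that it is locally compact. Choose a compact symmetric neighbourhood $U\subseteq\Lambda$ as in Lemma~\ref{lem:connected}, a neighbourhood $V'$ with $V'^{-1}V'\subseteq U$ and a compact symmetric neighbourhood $V\subseteq\Int V'$. Let $\mathcal U$ be a symmetric neighbourhood of the identity in $G$ all of whose elements $(f,g,h)$ satisfy $f(V)\subseteq V'$ and $g(1)\in V'$.

For such an element, $\theta:=L_{f(1)}^{-1}f$ preserves powers by (\ref{eq:semi}), and $\theta(V)\subseteq U$. Given an open neighbourhood $W$, take $m$ as in Lemma~\ref{lem:powers}. By compactness, there is $l$ such that $y^m\in W$ whenever $y,y^2,\dots,y^l\in U$. Hence $\theta$ maps
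\[
\{x^m\mid x,x^2,\dots,x^l\in V\}
\]
into $W$. This set does not depend on $\theta$ and it is a neighbourhood by Proposition~\ref{prop:roots}. So the maps $f$ are equicontinuous at $1$. We have
\[
h(x)=f(x)g(1),\qquad g(y)=f(1)^{-1}h(y),\qquad f(xy)=(f(x)g(y))g(1)^{-1}.
\]
These formulas and (\ref{eq:generate}) show that the three components of the elements of $\mathcal U$ are equicontinuous, and have relatively compact sets of values, at each point of $\Lambda$. As $\mathcal U$ is symmetric, Ascoli's theorem implies that its closure in $G$ is compact.

Let $\Gamma$ be the quotient of $G$ by the kernel of its action on $\Lambda$ through the first component. It contains all the translations, so it is a transitive Lie group, and $\Lambda$ becomes an analytic manifold on which $\Gamma$ acts analytically. Since the action is effective, there are $y_1,\dots,y_r\in\Lambda$ such that $\gamma\mapsto(\gamma y_1,\dots,\gamma y_r)$ is an immersion of $\Gamma$. Its composition with the continuous map $x\mapsto L_x$ is $x\mapsto(R_{y_1}x,\dots,R_{y_r}x)$, which is analytic. Therefore $x\mapsto L_x$ is analytic, and so are $xy=L_xy$ and $x^{-1}=L_x^{-1}1$.
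\end{proof}

Let $\mathfrak l$ be the tangent space of $\Lambda$ at $1$. The one-parameter subgroups of $\Lambda$ are the curves $\exp(sX)$ with $X\in\mathfrak l$, and $\exp$ is a diffeomorphism near $0$ \cite{Ma55}. For $x\in L$ the map $T_x\colon y\mapsto xyx^{-1}$ is a homeomorphism of $\Lambda$ satisfying (\ref{eq:semi}), so we can define $\Ad(x)$ by $T_x(\exp sX)=\exp(s\Ad(x)X)$. It is linear, since
\[
\exp(2X+Y)=\lim_{j\to\infty}\bigl(\exp(X/j)\exp(Y/j)\exp(X/j)\bigr)^j,
\]
and $\Ad(x^j)=\Ad(x)^j$. Moreover, $\Ad$ is continuous on $L$. Indeed, when $x$ is close to $x_0$, the path $T_{x_0}(\exp sX)^{-1}T_x(\exp sX)$, $0\le s\le1$, starts at $1$ and is small in $L$, hence also in $\Lambda$.

\subsection{The local splitting.}
Choose a norm on $\mathfrak l$ such that $\exp$ is injective on the ball of radius $2$, and write $B_\rho:=\exp\{|X|\le\rho\}$. On these compact sets the topologies of $\Lambda$ and $L$ agree. From now on $U$ is a fixed compact symmetric neighbourhood in $L$ such that
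\begin{itemize}
\item $U$ contains no non-trivial compact connected abelian subgroup;
\item $\Ad(U)$ contains no non-trivial subgroup;
\item $UU$ does not meet $\exp\{1\le|X|\le2\}$;
\end{itemize}
and $K:=K(U)$. By the second condition, each $k\in K$ commutes with $\exp\mathfrak l$. Also,
\begin{equation}\label{eq:unique}
k,k'\in K\ \text{ and }\ k'\in kB_1\quad\text{imply}\quad k=k'.
\end{equation}
Indeed, if $k'=k\exp X$, then $\exp(jX)=k^{-j}k'^j\in UU$ for all $j$, and the third condition forces $X=0$. In particular, $K\cap B_1=\{1\}$ and every path in $K$ is constant.

For small $\rho$, the elements $k^{-1}((kb)b'^{-1})$, with $k\in K$ and $b,b'\in B_\rho$, are joined to $1$ by uniformly small paths, so they lie in $B_1$. Fix $B:=B_\rho$ with this property and with $\rho\le 1$. The next proof uses escape times, as in \cite{Gl52}.

\begin{proposition}\label{prop:split}
The multiplication $K\times B\to L$ is a homeomorphism onto a neighbourhood of $1$.
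\end{proposition}
\begin{proof}
The map is injective by (\ref{eq:unique}) and the choice of $B$, and its domain is compact. Suppose that $x_i\to1$ and $x_i\notin KB$. Then $x_iB$ does not meet $K$, so by compactness the \emph{escape time} $e(y):=\min\{j\ge1\mid y^j\notin U\}$ is bounded on $x_iB$. Let $y_i=x_ib_i$ be a point of $x_iB$ where it attains its maximum $n_i$. As $n_i\ge e(x_i)\to\infty$, every limit point of $y_i$ lies in $K\cap B$. Hence $y_i\to1$ and $b_i\to1$.

Pass to a subsequence for which $\{y_i^j\mid|j|\le\varepsilon n_i\}$ converges in the Hausdorff metric to a set $A_\varepsilon\subseteq U$, for each rational $\varepsilon\in(0,1)$. These sets are symmetric continua, their elements commute and associate, and $A_\varepsilon A_\varepsilon\subseteq A_{2\varepsilon}$ for $\varepsilon<1/2$. Their intersection is a compact connected abelian group, so it is trivial. By the argument of Ascoli's theorem, a subsequence of the maps $s\mapsto y_i^{\lfloor sn_i\rfloor}$ converges uniformly on $[0,1]$ to a continuous local homomorphism. Being a path, this limit lies in $\Lambda$, and it equals $\exp(sX)$ for some $X\in\mathfrak l$.

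Put $y_i':=y_i\exp(-X/n_i)$. The element $x_i^{-1}y_i'$ is joined to $1$ by a path that shrinks to $1$ as $i$ grows, so $y_i'\in x_iB$ for large $i$. In the group generated by $y_i$ and $\exp(X/n_i)$ we have
\[
(y_i')^j=\Bigl(\prod_{l=1}^j\exp\bigl(-\Ad(y_i^l)X/n_i\bigr)\Bigr)y_i^j.
\]
Since $\Ad(\exp sX)X=X$, the vectors $\Ad(y_i^l)X$ tend to $X$ uniformly for $l\le n_i$. The product in brackets is therefore an Euler approximation, in the analytic loop $\Lambda$, to the integral curve $\exp(-sX)$ of the vector field $x\mapsto -dL_x(X)$, at the time $s=j/n_i$. It follows that $(y_i')^j\to1$ uniformly for $j\le n_i$. So $e(y_i')>n_i$ for large $i$, contrary to the choice of $y_i$.
\end{proof}

\subsection{Continua in the transversal.}
Denote by $\kappa\colon KB\to K$ the projection. By Lemma~\ref{lem:powers}, the idempotents of $\widehat\Z$ define continuous maps $k\mapsto k_p$, $k\mapsto k_{\le P}$ and $k\mapsto k_{>P}$ of $K$. They give the parts of $k$ at the prime $p$, at the primes up to $P$ and at the primes beyond $P$. Note that $k_{>P}\to1$ uniformly on $K$ as $P\to\infty$. We first dispose of the large primes.

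\begin{lemma}\label{lem:large}
There are a number $P$ and a compact neighbourhood $V\subseteq KB$ such that $\kappa(y)_{>P}=1$ for all $y\in C(V)$.
\end{lemma}
\begin{proof}
Let $F=\Q$ and $n=\dim_\Q L$. Take an open set $O$ with $\overline O\,\overline O{}^{-1}\subseteq KB$, compact closure and $H^n_c(O)\ne0$. A class that vanishes on a component of $\overline O$ vanishes on a clopen neighbourhood of that component. Hence some component $Y$ of $\overline O$ has $H^n_c(O\cap Y)\ne0$. Around an essential point of $(Y,O)$ choose open sets
\[
W\Subset W_1\Subset W_2\Subset O_1\Subset O
\]
and a class $\alpha\in H^n_c(W)$ whose image in $H^n_c(O\cap Y)$ is non-zero. Fix a compact neighbourhood $V\subseteq KB$ with $V\overline W_2\subseteq O_1$.

For a clopen subset $Q$ of $\overline W_2$, let $\alpha_Q\in H^n_c(W\cap Q)$ be the corresponding summand of $\alpha$. Call $Q$ \emph{good} if the image of $\alpha_Q$ in $H^n_c(O\cap Y)$ is non-zero. There is a component $S$ of $\overline W_2$ each of whose neighbourhoods contains a good set, since otherwise $\overline W_2$ would have a finite clopen partition with no good members. Good sets meet $Y$, so $S\subseteq Y$. Pick $s\in S$ and define $r\colon Y\to L$ by
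\[
r(y):=(k_{\le P}\,b)s,\qquad\text{where }ys^{-1}=kb\text{ with }k\in K,\ b\in B.
\]
The set $D_P:=\kappa(Ys^{-1})_{>P}$ is a continuum that contains $1$ and $k_{>P}$, and it shrinks to $1$ as $P$ grows. So the continuum $((k_{\le P}D_P)b)s$ contains both $y$ and $r(y)$, and its diameter tends to zero uniformly in $y$. Choose $P$ so large that
\begin{itemize}
\item $r^{-1}(O_1)\subseteq O$ and $r^{-1}(W)\subseteq W_1$;
\item $r^*\alpha$ is the restriction of $\alpha$ in $H^n_c(W_1\cap Y)$;
\item $y$ and $r(y)$ lie in the same component of $\overline W_2$ for all $y\in W_1\cap Y$.
\end{itemize}
By the last two conditions, $r^*\alpha_Q$ is the restriction of $\alpha_Q$ for every $Q$. Thus, if $Q$ is good, $\alpha_Q$ is non-zero in $H^n_c(O_1\cap r(Y))$, and $W\cap Q$ contains an essential point of $(r(Y),O_1)$. These points form a closed set, so one of them, say $x$, lies in $S$. Apply Lemma~\ref{lem:rigid} to the continuum $D=(S\cup C(V)s)x^{-1}$. We get $C(V)s\subseteq r(Y)$, and the result follows from Proposition~\ref{prop:split}.
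\end{proof}

Each of the remaining primes is handled by Smith theory.

\begin{lemma}\label{lem:small}
For every prime $p$ there is a compact neighbourhood $U_p$ with the following property. Given a compact neighbourhood $W$, every $t\in K\cap C(U_p)$ that satisfies $t=t_p$ and is sufficiently close to $1$ lies in $C(W)$.
\end{lemma}
\begin{proof}
Let $F=\F_p$ and $n=\dim_FL$. Take a relatively compact $O$ for which $1$ is essential and a compact symmetric $U_p$ with $U_pU_p\subseteq O$. Choose an open neighbourhood $W_1\Subset\Int U_p$ with $\overline W_1\overline W_1{}^{-1}\subseteq\Int W$, and $\alpha\in H^n_c(W_1)$ that is non-zero in $H^n_c(O)$. If $t$ is close to $1$, the pro-$p$ group $A:=\overline{\langle t\rangle}$ is small, by Lemma~\ref{lem:powers}. Then the invariant open set $W_2:=AW_1$ satisfies $\overline W_2\subseteq U_p$ and $\overline W_2\overline W_2{}^{-1}\subseteq W$, and $L_t^*\alpha=\alpha$ in $H^n_c(W_2)$.

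Suppose that $t\notin C(W)$. Then $t$ preserves no component of $\overline W_2$: if a component $Y$ contained $x$ and $tx$, the continuum $Yx^{-1}\subseteq W$ would contain $1$ and $t$. So, in the action of $A$ on the profinite space $T$ of these components, all the stabilizers lie in the subgroup $A'$ of index $p$. The group $A/A'$ acts freely on the profinite space $T/A'$, and hence has a clopen fundamental domain. We obtain a partition of $\overline W_2$ into $p$ clopen sets that $t$ permutes cyclically. Accordingly, $\alpha=\alpha_1+\dots+\alpha_p$, and the summands are permuted cyclically by $L_t^*$. Since $t\in C(U_p)$, Lemma~\ref{lem:close} shows that they are all equal in $H^n_c(O)$. So $\alpha$ vanishes there, a contradiction.
\end{proof}

\begin{proposition}\label{prop:td}
The component of $1$ in $K$ is trivial.
\end{proposition}
\begin{proof}
Take $P$ and $V$ as in Lemma~\ref{lem:large}, and a compact neighbourhood $V_1\subseteq V$ with $\kappa(V_1)_p\subseteq U_p$ for all $p\le P$. If $y=kb\in C(V_1)$, then $k=\prod_{p\le P}k_p$ and $k_p\in C(U_p)$. When $y$ is close to $1$, so are $b$ and all the $k_p$, and by Lemma~\ref{lem:small} each of them is joined to $1$ by a small continuum. Multiplying these continua, we see that for every compact neighbourhood $W$
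\begin{equation}\label{eq:lc}
\text{all the points of $C(V_1)$ sufficiently close to $1$ lie in $C(W)$.}
\end{equation}

Let $V_2$ be a compact neighbourhood with $V_2V_2^{-1}\subseteq V_1$, and put $Y:=C(V_2)$. If $x\in Y\cap\Int V_2$ and $y\in Y$ is close to $x$, then $yx^{-1}\in C(V_1)$, and by (\ref{eq:lc}) $y$ lies in the continuum $C(W)x$. For small $W$ this continuum is contained in $Y$. Thus $Y\cap\Int V_2$ is locally connected. Being locally compact and metrizable, it is locally path connected. Hence all the points of $Y$ near $1$ lie in $B$.

If the component of $1$ in $K$ were non-trivial, it would contain arbitrarily small non-trivial continua through $1$. These would lie in $Y$, and so in $K\cap B=\{1\}$.
\end{proof}

\subsection{The structure theorem.}
It remains to see that $K$ is closed under multiplication near $1$. Consider the closed set
\[
M:=\{u\in L\mid xu=ux\text{ and }(wx)u=w(xu)\text{ for all }x\in\Lambda,\ w\in L\},
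\]
and let $K^\circ$ consist of those $k\in K$ for which $\overline{\langle k\rangle}\subseteq\Int U$. By Lemma~\ref{lem:powers}, $K^\circ$ is a neighbourhood of $1$ in $K$.

\begin{lemma}\label{lem:M}
The set $M$ is a subloop and it contains $K^\circ$.
\end{lemma}
\begin{proof}
By definition, $M$ is the common fixed set of the maps $\theta=T_x$ and $\theta=L_{wx}^{-1}L_wL_x$, where $x\in\Lambda$ and $w\in L$. Moving $x$ along a path from $1$, we obtain a path $\theta_s$ from the identity to $\theta$, and a path of companions that starts at $1$. So $\theta$ has a companion $c\in\Lambda$. For $u,v\in M$, (\ref{eq:pseudo}) and Moufang's theorem give $\theta(uv)c=u(vc)=(uv)c$. Also $\theta(u^{-1})=u^{-1}$, so $M$ is a subloop.

Let $k\in K^\circ$ and suppose that $\theta_{s_0}(k)=k$. Then $\theta_{s_0}$ fixes $\overline{\langle k\rangle}$ pointwise, so $\theta_s(k)\in K$ for $s$ near $s_0$. Paths in $K$ are constant. Hence the closed set of those $s$ for which $\theta_s(k)=k$ is also open, and $\theta(k)=k$.
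\end{proof}

By Moufang's theorem, $Z:=M\cap\Lambda$ is central both in $M$ and in $\Lambda$. As a closed subgroup of $\Lambda$ it is locally compact and has no small subgroups, so it is an abelian Lie group.

\begin{lemma}\label{lem:product}
If $k,k'\in K$ are sufficiently close to $1$, then $kk'\in K$.
\end{lemma}
\begin{proof}
For $u,v\in K$ near $1$ write
\[
uv=(u\circ v)\,\xi(u,v),\qquad u\circ v\in K^\circ,\quad\xi(u,v)\in B.
\]
By Lemma~\ref{lem:M}, $\xi(u,v)\in Z$. We regard the elements of $Z$ near $1$ as vectors and write their product additively. By Proposition~\ref{prop:td}, $1$ has arbitrarily small compact open neighbourhoods in $K$. Choose one of them, $Q\subseteq K^\circ$, so small that all the expressions below are defined. If $u,v,w\in Q$ associate, the uniqueness in Proposition~\ref{prop:split} gives $(u\circ v)\circ w=u\circ(v\circ w)$ and
\begin{equation}\label{eq:cocycle}
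\xi(u,v)+\xi(u\circ v,w)=\xi(v,w)+\xi(u,v\circ w).
\end{equation}

Assume that $k$ and $k'$ are so close to $1$ that $e\circ Q\subseteq Q$ for $e\in\{k^{\pm1},k'^{\pm1}\}$. Let $T_0\subseteq Q$ be the smallest set that contains $1$ and is stable under these four maps $u\mapsto e\circ u$. It lies in the subloop generated by $k$, $k'$ and $Z$, which is a group because $Z$ is central in $M$. Therefore $T_0$ is a group under $\circ$, its closure $T$ is a compact group, and (\ref{eq:cocycle}) holds on $T$. Integrating over $w\in T$ we get
\[
\xi(u,v)=f(u)+f(v)-f(u\circ v),\qquad\text{where }f(u):=\int_T\xi(u,w)\,dw.
\]
The powers of $u\in T$ lie in $K$, so $\xi(u^j,u)=0$ and $f(u^j)=jf(u)$ for all $j\ge1$. As $f$ is bounded, it vanishes. Hence $\xi(k,k')=0$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[Non-associative Montgomery-Zippin Theorem]\label{thm:main}
Let $L$ be a locally compact metrizable Moufang loop of finite dimension. Its path component $\Lambda$ is an analytic Moufang loop of the same dimension as $L$. Every neighbourhood of $1$ contains a compact totally disconnected subloop $N$ such that the multiplication
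\[
\Lambda\times N\longrightarrow L
\]
is a homomorphism and a local homeomorphism, with discrete central kernel. In particular, $\Lambda N$ is an open subloop of $L$, $N$ is normal in it, and $\Lambda N/N$ is an analytic Moufang loop.
\end{theorem}
\begin{proof}
We adapt the argument of van Dantzig. Let $Q\subseteq K^\circ$ be a compact open neighbourhood of $1$ in $K$, contained in the given neighbourhood and so small that Lemma~\ref{lem:product} applies to its elements and their inverses. By (\ref{eq:moufang}),
\[
N:=\{x\in L\mid xQ=Q=Qx\}
\]
is a closed subloop, and $N\subseteq Q$. If $k\in K$ is close to $1$, the sets $k^{\pm1}Q$ and $Qk^{\pm1}$ lie in $K$ and are close to $Q$, so they lie in $Q$. Thus $N$ is a neighbourhood of $1$ in $K$. It is homogeneous, and hence totally disconnected by Proposition~\ref{prop:td}.

Since $N\subseteq M$, for $x,x'\in\Lambda$ and $k,k'\in N$ we have
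\[
(xk)(x'k')=((xk)x')k'=((xx')k)k'=(xx')(kk').
\]
So the multiplication $\Lambda\times N\to L$ is a homomorphism. By Proposition~\ref{prop:split} it is a local homeomorphism at the unit, and therefore everywhere; in particular, $\dim L=\dim\Lambda$. Its kernel consists of the pairs $(k^{-1},k)$ with $k\in\Lambda\cap N\subseteq Z$, so it is central. Finally, $\Lambda\cap N$ is discrete in $\Lambda$ because $K\cap B=\{1\}$, and $\Lambda N/N\cong\Lambda/(\Lambda\cap N)$ is analytic by Proposition~\ref{prop:analytic}.
\end{proof}

\section{Connected loops and quasi-invariant measures}

For connected loops Theorem~\ref{thm:main} gives a global description.

\begin{corollary}\label{cor:connected}
If $L$ is connected, then $\Lambda$ is dense in $L$, the subloops $N$ of Theorem~\ref{thm:main} are central profinite groups, and $L$ is the projective limit of the analytic Moufang loops $L/N$. If $L$ is also locally connected, it is analytic.
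\end{corollary}
\begin{proof}
An open subloop is closed, so $L=\Lambda N$ for arbitrarily small $N$, and $\Lambda$ is dense. The elements of $N\subseteq M$ commute and associate with $\Lambda$, hence with all of $L$. The compact central subgroups $N$ form a base of neighbourhoods of $1$ in $K$, so $L=\varprojlim L/N$. If $L$ is locally connected then $N$ is discrete, and we may take $N=\{1\}$.
\end{proof}

The next statement settles the existence problem of \cite{In26} for these loops.

\begin{corollary}
If $L$ is connected, it carries a Radon measure of full support that is quasi-invariant under all left and right translations, with continuous Radon-Nikodym derivatives.
\end{corollary}
\begin{proof}
Take a positive smooth density $\nu$ on $L/N$ and the Haar measure $dk$ on $N$, and set
\[
\int_Lf:=\int_{L/N}\int_Nf(xk)\,dk\,d\nu(xN).
\]
The translations of $L$ commute with the action of $N$ and induce diffeomorphisms of $L/N$. The Radon-Nikodym derivatives are the Jacobians of these diffeomorphisms.
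\end{proof}

The Moufang identity cannot be replaced by the condition that every two elements generate a group.

\begin{example}
Let $f(w):=(w_1^3+w_2^3)^{1/3}$ for $w\in\R^3$, and define a topological loop on $\R^3\times\R$ by
\[
(x,s)(y,t):=(x+y,\ s+t+f(x\times y)).
\]
Since $f(\lambda w)=\lambda f(w)$ for all real $\lambda$, the function $f(x\times y)$ is bilinear on each plane of $\R^3$, so any two elements generate a group. The one-parameter subgroups are the lines through the origin. Trotter's formulas for their sum and bracket give the usual addition and the bracket $(0,2f(x\times y))$, which is not bilinear. In an analytic loop whose pairs of elements generate groups these formulas give a bilinear bracket. Hence this connected, locally Euclidean loop admits no analytic structure.
\qed
\end{example}

\end{document}
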